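\documentclass{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}

\renewcommand{\paragraph}[1]{\vspace{1mm}\noindent{\bf #1}}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{example}[definition]{Example}
\newtheorem*{restated}{Restatement}

\newcommand{\seat}{\mathrm{seat}}
\newcommand{\pa}{\mathrm{par}}

\title{Tight Round Bounds for Alternating Large-Star and Small-Star in Map-Reduce}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If the nodes of a graph keep redirecting their edges to the smallest nodes they know, how many rounds pass before every connected component is a star? For the alternating large-star/small-star algorithm, a descendant of Hash-to-Min, Kiveris et al.\ conjectured in 2014 that $O(\log n)$ rounds suffice on $n$-node graphs.

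We disprove this conjecture and determine the answer: the worst-case number of rounds is $\Theta(\log^2 n/\log\log n)$. The lower bound holds on graphs with fewer than $2n$ edges. It exploits the pointer doubling that makes hashing to the minimum fast: after $t$ rounds a sorted path has split into $2^t$ interleaved paths, and each of them can delay a different edge. The upper bound holds for every graph and every order of the nodes.

A related analysis applies to the parent-connect algorithm P of Liu and Tarjan, for which they left even a polylogarithmic bound open. We prove that it finishes in $O(\log^3 n)$ rounds.
\end{abstract}

\section{Introduction}
\label{sec:intro}

How many rounds does it take to find connected components by repeatedly hashing to the minimum? Algorithms of this kind are a few lines long, need nothing beyond an order on the node identifiers, and fit the map-reduce model directly. Their round complexity, which largely determines their running time, has been hard to establish.

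Rastogi, Machanavajjhala, Chitnis and Das Sarma~\cite{rastogi} introduced Hash-to-Min, in which a node sends its cluster to the smallest member and tells the other members who that is. They showed that on a sorted path this doubles the reach of every node in each round, and deduced an $O(\log n)$ bound for all paths. Kiveris, Lattanzi, Mirrokni, Rastogi and Vassilvitskii~\cite{kiveris} later split the step into two operations, \emph{large-star} and \emph{small-star}, which never increase the number of edges. They proved an $O(\log^2 n)$ bound for a two-phase schedule of the operations. For the simplest schedule, which alternates them, they conjectured $O(\log n)$. The connected components routine of the GraphFrames library for Spark is based on this alternating algorithm.

The difficulty is that the algorithm is not \emph{monotone}. If we let each node point to its smallest neighbor, a round can move a subtree from one tree of pointers to another. The classical potential arguments, which charge progress to the heights of the trees, then fail. Liu and Tarjan~\cite{liutarjan} met the same difficulty in their study of simple concurrent algorithms. They proved logarithmic bounds for two monotone algorithms and a log-squared bound for a non-monotone one. They obtained no polylogarithmic bound for their simplest algorithm, P.

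In this paper we show that non-monotonicity has a real cost, and that the cost is bounded. We use doubling, like that in the lemma of~\cite{rastogi}, to \emph{slow down} an algorithm. Pointer doubling splits one long path into many interleaved paths that do not interact. We use these to keep $M$ edges from appearing for $\log M$ rounds, at a cost of only $O(M\log M)$ nodes. The delayed edges can form another graph of the same kind, and the construction can be nested $\Theta(\log n/\log\log n)$ times.

\paragraph{Contributions and Outline:}
\begin{itemize}
\item We construct ordered graphs with $n$ nodes and fewer than $2n$ edges on which the alternating algorithm needs $\Omega(\log^2 n/\log\log n)$ rounds. This refutes the conjecture of~\cite{kiveris}. (Section~\ref{sec:lower})
\item We prove that the alternating algorithm converges in $O(\log^2 n/\log\log n)$ rounds on every input, so the lower bound is tight. (Section~\ref{sec:upper})
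\item We prove that algorithm P finishes in $O(\log^3 n)$ rounds on every input. We do not claim that this bound is tight. (Section~\ref{sec:P})
\end{itemize}

Sec.~\ref{sec:related} reviews earlier work, Sec.~\ref{sec:model} defines the alternating algorithm, and Sec.~\ref{sec:conclusions} lists open questions. The two longest proofs are in the Appendix.

\section{Related Work}
\label{sec:related}

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}
\hline
Algorithm & Earlier bound & This paper \\ \hline
Two-Phase~\cite{kiveris} & $O(\log^2 n)$ & \\
R, RA~\cite{liutarjan} & $\Theta(\log n)$ & \\
S~\cite{liutarjan} & $\Theta(\log^2 n)$ & \\
A~\cite{liutarjan} & $O(\log^2 n)$ & \\ \hline
{\bf Alternating}~\cite{kiveris} & conjectured $O(\log n)$ & $\Theta\bigl(\frac{\log^2 n}{\log\log n}\bigr)$ \\
{\bf P}~\cite{liutarjan} & no polylogarithmic bound & $O(\log^3 n)$ \\ \hline
\end{tabular}
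\caption{Worst-case rounds of deterministic min-label algorithms}
\label{table:related}
\end{table}

Table~\ref{table:related} lists the algorithms closest to those we study. We discuss earlier work model by model.

\subsection{Parallel Random Access Machine (PRAM)}
Shiloach and Vishkin~\cite{sv} compute connected components in $O(\log n)$ steps by hooking and pointer doubling. Liu and Tarjan~\cite{liutarjan} simplify this approach by resolving write conflicts in favor of the smallest value. Their algorithms R and RA hook only roots and are therefore monotone. Algorithm S flattens all trees between hooking steps, and its lower bound comes from this waiting. The alternating algorithm never waits, so it needs a different construction.

Our upper bounds build on their analysis of the non-monotone algorithm A. From it we take the idea of measuring a pointer by the logarithm of the difference between its endpoints, and of covering the nodes that still matter by disjoint paths. That argument loses a logarithmic factor per path and leads to log-squared bounds. We add a second potential to save a factor $\log\log n$ for the alternating algorithm. For P we add a charging scheme for roots that stay idle.

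\subsection{Map-reduce Model}
Plain propagation of minimum labels, as in Pegasus~\cite{pegasus}, needs a number of rounds linear in the diameter $d$. Besides Hash-to-Min, Rastogi et al.~\cite{rastogi} give a randomized algorithm with $O(\log n)$ rounds and linear communication per round. Their conjecture that Hash-to-Min needs only $O(\log d)$ rounds was refuted by Andoni et al.~\cite{andoni}. {\L}\k{a}cki, Mirrokni and W{\l}odarczyk~\cite{lacki} give $\Omega(\log n)$ lower bounds for several algorithms of this family. We know of no earlier superlogarithmic lower bound, and no earlier polylogarithmic upper bound, for the alternating algorithm.

\subsection{Algorithms for Small Diameter}
More elaborate algorithms reach $O(\log d+\log\log n)$ rounds in the massively parallel model~\cite{behnezhad,coy} and on a PRAM~\cite{ltz}. They control memory through per-node budgets and the selection of leaders. Our results concern the simple algorithms of Table~\ref{table:related}, and say nothing about the complexity of connectivity itself.

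\section{The Alternating Algorithm}
\label{sec:model}

The nodes of the input graph are totally ordered. Components evolve independently, so we assume that the graph is connected and has $n\ge 2$ nodes. Logarithms are to base $2$.

We view an edge $\{u,v\}$ with $u<v$ as an \emph{arc} $v\to u$, and say that $v$ \emph{has} this arc. Let $L(v)$ be the set of smaller neighbors of $v$, and let $m(v)=\min(L(v)\cup\{v\})$. A node with no arc is a \emph{root}.

\begin{algorithm}[t]
\caption{Alternating Algorithm~\cite{kiveris}}
\begin{algorithmic}[1]
\STATE {\bf Input:} A graph on ordered nodes.
\REPEAT
\STATE {\bf Large-star:} replace every arc $v\to u$ by $v\to m(u)$.
\STATE {\bf Small-star:} for every non-root $v$, keep the arc to its smallest neighbor $\mu$, and replace each other arc $v\to u$ by $u\to\mu$.
\UNTIL{the graph does not change}
\end{algorithmic}
\label{algo:alt}
\end{algorithm}

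Algorithm~\ref{algo:alt} applies each operation to all nodes at once and merges parallel edges. Each operation is one map-reduce step, and we call the pair a \emph{round}. \emph{Time $t$} is the moment after $t$ rounds, and a subscript $t$ refers to the graph at that time. Put
\[
L'_t(v)=\{m_t(u):u\in L_t(v)\},\qquad \mu_t(v)=\min L'_t(v),
\]
with $\mu_t(v)=v$ for a root. The arcs at time $t+1$ are then
\begin{equation}\label{eq:round}
v\to\mu_t(v)\quad\text{and}\quad u\to\mu_t(v)\ \text{ for } u\in L'_t(v)\setminus\{\mu_t(v)\},
\end{equation}
where $v$ ranges over the non-roots. We call the first the \emph{own arc} of $v$, and say that $v$ \emph{sends} the second to $u$. Only a node with at least two arcs can send.

The graph stays connected~\cite{kiveris}. This is clear for small-star. After large-star, each $u$ is still connected to $m(u)$ by induction on $u$, since both are connected to $m(m(u))$. The algorithm has \emph{converged} when the graph is a star centered at its smallest node. In particular, it has not converged while any other node is a root.

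\begin{example}\label{ex:path}
Take the path with arcs $v\to v-1$ on the nodes $0,\dots,n-1$. At time $t$ the only arc of $v>0$ leads to $\max(v-2^t,0)$. This is the doubling that Rastogi et al.~\cite{rastogi} prove for Hash-to-Min. Note that the graph now consists of $2^t$ paths, one per residue modulo $2^t$, which meet only at $0$.
\end{example}

The following lemma lets us ignore parts of a graph.

\begin{lemma}[Isolation]\label{lemma:iso}
Let $0$ be the smallest node, and let $C,Z$ be sets of nodes with $C\cap Z=\{0\}$. Suppose that no arc leaves $C$, no arc leaves $Z$, and every other node has exactly one arc. Then the same holds at all later times, and the graph induced on $C$ evolves as if it were the whole input.
\end{lemma}
\begin{proof}
We have $L'(v)\subseteq C$ for $v\in C$ and $L'(v)\subseteq Z$ for $v\in Z$, and no other node sends. Node $0$ never receives an arc. So by \eqref{eq:round}, nodes of $C$ receive arcs only from $C$, nodes of $Z$ only from $Z$, and the remaining nodes keep just their own arcs.
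\end{proof}

\section{Lower Bound}
\label{sec:lower}

We first build a gadget that makes prescribed edges appear at a prescribed time, and then nest it. Throughout this section $0$ denotes the smallest node.

\subsection{Delay Lines}

Fix a set of \emph{base} nodes that contains $0$. A \emph{request} is a pair $(x,y)$ of distinct base nodes. We call $x$ its \emph{follower} and $y$ its \emph{target}.

\begin{definition}[Delay line]\label{def:line}
The delay line of order $k$ for requests $(x_i,y_i)$, $0\le i<2^k$, is the following tree of new nodes, hanging from $0$. It consists of paths $P(t,q)$ for $0\le t\le k$ and $0\le q<2^{k+1-t}$, where $t$ is the \emph{level} of the path and of its nodes. The nodes of a path are numbered from zero, and each is the child of the next.
\begin{itemize}
\item For $t<k$, the path $P(t,q)$ has $2^{t+1}$ nodes if $q$ is even and $2^t$ nodes if $q$ is odd. The parent of its last node is the first node of $P(t+1,\lfloor q/2\rfloor)$.
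\item $P(k,0)$ has $2^k$ nodes. The parent of its last node is the first node of $P(k,1)$.
\item $P(k,1)$ has $3\cdot2^k$ nodes. The parent of its last node is $0$.
\end{itemize}
The new nodes are larger than all base nodes, and every parent is smaller than its children.

The line has $2^{k+1}$ \emph{slots}. The \emph{owner} of slot $i$ is $x_i$, and the owner of slot $2^k+i$ is $y_i$. For a slot $j$, let $\seat_t(j)$ be node number $j \bmod 2^t$ of $P(t,\lfloor j/2^t\rfloor)$. We join $\seat_0(j)$ to the owner of $j$ by an edge. Finally, the \emph{exit} $w_i$ is node number $2^{k+1}+i$ of $P(k,1)$.
\end{definition}

Each level below $k$ has $3\cdot 2^k$ nodes, so the line has $(3k+4)2^k$ nodes. We may attach several lines to the same base. By \eqref{eq:round}, arcs of base nodes always lead to base nodes, and arcs of a line always lead to the same line or to the base. Hence a node of a line receives arcs only from that line.

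\begin{lemma}[Delay]\label{lemma:delay}
Suppose that all owners of a line of order $k$ are roots at times $0,\dots,k-1$, and that its followers are also roots at time $k$. Then:
\begin{enumerate}
\item The line sends no arc to a base node in the first $k$ rounds.
\item The arcs that it sends to base nodes in round $k+1$ are exactly the edges $\{x_i,y_i\}$.
\item At time $k+1$, the exit $w_i$ has $L(w_i)=\{0,m_k(y_i)\}$, and every other node of the line has exactly one arc.
\end{enumerate}
\end{lemma}
\begin{proof}
Ancestors refer to the original tree, in which we regard $0$ as its own parent. We show by induction that at each time $t\le k$:
\begin{itemize}
\item every node of level at least $t$ has an arc to its $2^t$-th ancestor;
\item for every slot $j$, $\seat_t(j)$ also has an arc to the owner of $j$;
\item these nodes have no further arcs, and every node of lower level has exactly one arc.
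\end{itemize}
This holds for $t=0$. Assume it for some $t<k$. Only the nodes $\seat_t(j)$ can send. A node of level above $t$ points to $0$ or to a node that has a single arc, so its next own arc leads to its $2^{t+1}$-th ancestor.

Now let $j=q2^t+i$ with $0\le i<2^t$, let $o$ be the owner of $j$, and let $a$ be the $2^t$-th ancestor of $\seat_t(j)$. If $q$ is even, $a$ is node $2^t+i$ of $P(t,q)$. If $q$ is odd, $a$ has level $t+1$. In both cases $a$ is not a seat at time $t$, so $m_t(a)$ is the $2^{t+1}$-th ancestor of $\seat_t(j)$. This is node $i$ of $P(t+1,\lfloor q/2\rfloor)$ if $q$ is even, and node $2^t+i$ of that path if $q$ is odd. In other words, $m_t(a)=\seat_{t+1}(j)$. Since $o$ is a root,
\[
L'_t(\seat_t(j))=\{\seat_{t+1}(j),\,o\}.
\]
So the old seat keeps one arc and sends the arc $\seat_{t+1}(j)\to o$. This completes the induction and proves the first claim.

At time $k$, the $2^k$-th ancestor of $\seat_k(i)$ is $\seat_k(2^k+i)$, whose smallest neighbor is $y_i$. As $x_i$ is a root, $L'_k(\seat_k(i))=\{y_i,x_i\}$, and this creates the edge $\{x_i,y_i\}$. Similarly, $L'_k(\seat_k(2^k+i))=\{w_i,m_k(y_i)\}$, and this creates the arc $w_i\to m_k(y_i)$. The own arc of $w_i$ leads to $0$, and nothing else is sent.
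\end{proof}

\begin{example}
Let $k=1$, and write $a_0,a_1$ for the nodes of $P(1,0)$ and $b_0,\dots,b_5$ for those of $P(1,1)$. At time $1$ the tree arcs jump two steps, and $a_0,a_1,b_0,b_1$ also have arcs to $x_0,x_1,y_0,y_1$, respectively. The two requests now occupy different residue classes. We have $L(a_0)=\{b_0,x_0\}$ and $m(b_0)=y_0$, so the edge $\{x_0,y_0\}$ appears at time $2$. We also have $L(b_0)=\{b_2,y_0\}$ and $m(b_2)=b_4$, so the exit $b_4$ receives an arc to $y_0$ if $y_0$ is still a root.
\end{example}

\subsection{Nesting Delay Lines}

We would like the requested edges to form a new delay line. The exits stand in the way, since each of them is about to link a target, or a node that the target points to, with $0$. Such shortcuts would destroy the new line. We therefore subdivide its tree edges. One round of doubling separates the old nodes from the subdivision nodes, as in Example~\ref{ex:path}, and we arrange for all the shortcuts to land on the subdivision nodes.

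\begin{definition}[Frame]
A frame is a connected graph whose nodes other than $0$ are divided into \emph{waiting} nodes and \emph{tree} nodes, with every waiting node smaller than every tree node. Each tree node $y$ has a \emph{tree edge} to a smaller node $\pa(y)$, which is a tree node or $0$. Every other edge is a \emph{tether}: it joins a tree node to a waiting node or to $0$. There is at least one tether.
\end{definition}

\begin{lemma}[Nesting]\label{lemma:nest}
Let $H$ be a frame with $e$ edges, and let $2^k\ge 2e$. There is a frame $H^+$ on a superset of $V(H)$, with $(9k+18)2^k$ tree edges and $6\cdot 2^k$ tethers, that has the following property. For every $t\ge0$, at time $k+2+t$ no arc leaves $V(H)$, and $V(H)$ induces the graph obtained from $H$ in $t$ rounds.
\end{lemma}
\begin{proof}
For each tree node $y$ of $H$, insert a new node $y'$ immediately below $y$ in the order, so that $\pa(y)<y'<y$. The base consists of $V(H)$ and these nodes, with no edges among them. We attach two lines, repeating requests to reach the required number.
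\begin{itemize}
\item The first line has order $k$. Its requests are $(y',y)$ and $(y',\pa(y))$ for every tree node $y$.
\item The second line has order $k+1$. Its requests are $(r,y)$ for every tether $y\to r$.
\end{itemize}
Every base node other than $0$ owns a slot, so the resulting graph $H^+$ is connected. It is a frame whose tree nodes are the nodes of the two lines, and the edge counts follow from Definition~\ref{def:line}.

By Lemma~\ref{lemma:delay}, all base nodes are roots up to time $k$. At time $k+1$, the arcs of base nodes are exactly
\[
y\to y'\quad\text{and}\quad y'\to\pa(y)
\]
for the tree nodes $y$ of $H$. The waiting nodes of $H$ and the node $0$ are still roots, so Lemma~\ref{lemma:delay} applies to the second line as well. The following happens in round $k+2$.
\begin{itemize}
\item The own arc of $y$ becomes $y\to\pa(y)$. The own arc of $y'$ leads to $\pa(y)'$, or to $0$ if $\pa(y)=0$. Base nodes send nothing.
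\item An exit of the first line with target $y\neq0$ has $L=\{0,y\}$, and hence $L'=\{0,y'\}$. It keeps one arc and sends $y'\to0$. No other node of that line sends.
\item The second line creates the tethers of $H$. An exit of this line with target $y$ ends up with arcs to $0$ and to $m_{k+1}(y)=y'$. Its other nodes have one arc each.
\end{itemize}
So at time $k+2$ the arcs of the nodes in $V(H)$ are exactly those of $H$. Let $Z$ consist of $0$, the nodes $y'$, and the exits of the second line. No arc leaves $Z$, and every node outside $V(H)\cup Z$ has exactly one arc. Lemma~\ref{lemma:iso} with $C=V(H)$ finishes the proof.
\end{proof}

\begin{theorem}[Lower Bound]\label{thm:lower}
For every sufficiently large $n$, there is a connected ordered graph with $n$ nodes and fewer than $2n$ edges on which the alternating algorithm needs $\Omega(\log^2 n/\log\log n)$ rounds to converge.
\end{theorem}
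\begin{proof}
Let $H_0$ be the frame on the nodes $0<r<y$ with tree edge $y\to0$ and tether $y\to r$. Obtain $H_{i+1}$ from $H_i$ by Lemma~\ref{lemma:nest}, using the least admissible parameter $k_i$. The node $r$ is a root of $H_0$. By induction, on input $H_{i+1}$ it is still a root at time $\sum_{j\le i}(k_j+2)$.

We have $k_0=2$, and $H_{i+1}$ has $(9k_i+24)2^{k_i}$ edges. Therefore
\[
k_i<k_{i+1}\le k_i+\log k_i+7 .
\]
Let $K=\lfloor\frac12\log n\rfloor$, and let $i$ be the last index with $k_i\le K$. For large $n$, the graph $H_{i+1}$ has at most $n$ nodes. The numbers $k_0,\dots,k_i$ include $\Omega(K/\log K)$ values between $K/2$ and $K$, so their sum is $\Omega(K^2/\log K)$.

Finally, pad $H_{i+1}$ to $n$ nodes with leaves attached to $0$. By Lemma~\ref{lemma:iso}, this does not affect the other nodes. There are fewer tethers than tree edges, so the total number of edges is below $2n$.
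\end{proof}

\section{Upper Bound}
\label{sec:upper}

We now show that no input is asymptotically worse. Rename the nodes $1,\dots,n$, keeping their order. By \eqref{eq:round}, every arc $v\to u$ at time $t$ satisfies
\begin{equation}\label{eq:basic}
\begin{aligned}
m_{t+1}(v)&\le\mu_t(v)\le m_t(u),\\
m_{t+1}(m_t(u))&\le\mu_t(v).
\end{aligned}
\end{equation}
The \emph{span} of $v$ is $\sigma_t(v)=v-m_t(v)$. Taking $u=m_t(v)$ gives the doubling inequality
\begin{equation}\label{eq:double}
\sigma_{t+1}(v)\ge\sigma_t(v)+\sigma_t(m_t(v)),
\end{equation}
which also holds for roots.

\subsection{Active Nodes}

Let $B_0$ be the set of all nodes, and let $B_{t+1}=m_t(B_t)$. We call the nodes of $B_t$ \emph{active} at time $t$, and put $\lambda_t=|B_t|-|B_{t+1}|$.

\begin{lemma}[Active nodes]\label{lemma:active}
The following hold for every $t$.
\begin{enumerate}
\item Every arc at time $t$ ends in $B_t$, every node outside $B_t$ has exactly one arc, and $B_{t+1}\subseteq B_t$.
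\item $B_{t+2}\subseteq\mu_t(B_t)\subseteq B_{t+1}$.
\item If $|B_t|\ge2$, at most $\lambda_t$ nodes are roots at both times $t$ and $t+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim is clear for $t=0$. If all arcs end in $B_t$, then $B_{t+1}\subseteq B_t$, and every $L'_t(v)$ lies in $B_{t+1}$. Every root is in $B_t$, and hence in $B_{t+1}$. So all new arcs end in $B_{t+1}$, and a node outside $B_{t+1}$ has its own arc and receives none. This proves the first claim, and also $\mu_t(B_t)\subseteq B_{t+1}$.

For $v\in B_{t+1}$, the node $m_{t+1}(v)$ equals either $\mu_t(v)$ or $\mu_t(u)$ for a node $u$ that sends to $v$. Such a $u$ has at least two arcs, so it lies in $B_t$. This proves the second claim.

The nodes outside $B_t$ are leaves, so $B_t$ induces a connected graph. If $|B_t|\ge2$, every root $r$ thus has a neighbor $v\in B_t$. If $m_t(v)<r$, then $v$ sends an arc to $r$. Otherwise $r$ has two preimages $r$ and $v$ in $B_t$ under $m_t$, and at most $\lambda_t$ nodes have two preimages.
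\end{proof}

Let $T$ be the first time with $|B_T|=1$, or $T=\infty$ if there is none. By the first claim, the algorithm has converged at time $T$.

\subsection{Growth of Spans}

The \emph{scale} of $v$ is $z_t(v)=\log\max(\sigma_t(v),1)$. It lies between $0$ and $\log n$, and it never decreases. For a threshold $\theta\ge0$, let
\begin{align*}
N_\theta(t)&=|\{v\in B_t: z_t(v)<\theta\}|,\\
U_\theta(t)&=\sum_{v\in B_t}\max(\theta-z_t(v),0).
\end{align*}
Thus $U_\theta$ measures how far the active nodes still have to climb to reach scale $\theta$. The next lemma says that they climb at constant speed on average, up to an overhead of $O(\log\log n)$ rounds per active node.

\begin{lemma}[Climbing]\label{lemma:climb}
Let $n\ge16$. For all $\theta>0$ and $s<T$,
\[
\sum_{s\le t<T}N_\theta(t)\le 16\,U_\theta(s)+O(|B_s|\log\log n).
\]
\end{lemma}

By \eqref{eq:double}, the scale of $v$ grows unless $m_t(v)$ has a much smaller scale. Scales can fall steadily along a path of $\log n$ nodes, so \eqref{eq:double} alone gives an overhead of $\log n$. The proof shows that the \emph{differences} between consecutive scales also double in each round, unless some related node climbs. A difference can double only $\log\log n$ times. The details are in Appendix~\ref{app:climb}.

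\begin{theorem}[Upper Bound]\label{thm:upper}
On every graph with $n$ ordered nodes, the alternating algorithm converges in $O(\log^2 n/\log\log n)$ rounds.
\end{theorem}
\begin{proof}
We may assume that $n$ is large. Let $k=\lfloor\frac12\log\log n\rfloor$ and $\Delta=(\log n)/k$, and define
\[
\Phi_t=\sum_{i=1}^{k+1}2^{-i}\,U_{i\Delta}(t).
\]
This potential never increases, and $\Phi_0\le 2n\log n$. Every active node contributes at least $\Delta$ to $U_{(k+1)\Delta}$, so
\begin{equation}\label{eq:philow}
\Phi_t\ge 2^{-k-1}\Delta\,|B_t|\ge\frac{\sqrt{\log n}}{\log\log n}|B_t|\ge|B_t|\log\log n .
\end{equation}
Since $U_0=0$ and $U_{i\Delta}-U_{(i-1)\Delta}\le\Delta N_{i\Delta}$, we also have
\[
\frac{\Phi_t}{2}\le\sum_{i=1}^{k+1}2^{-i}\bigl(U_{i\Delta}(t)-U_{(i-1)\Delta}(t)\bigr)
\le\Delta\sum_{i=1}^{k+1}2^{-i}N_{i\Delta}(t).
\]
Sum over $t$, apply Lemma~\ref{lemma:climb} to each threshold, and use \eqref{eq:philow}. For every $s<T$ we obtain
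\[
\sum_{s\le t<T}\Phi_t\le 32\Delta\,\Phi_s+O(\Delta|B_s|\log\log n)=O(\Delta)\,\Phi_s .
\]
Hence within $O(\Delta)$ rounds after time $s$, either we reach time $T$ or the potential halves. By \eqref{eq:philow} it can halve only $O(\log n)$ times. Therefore $T=O(\Delta\log n)$.
\end{proof}

\section{The Parent-Connect Algorithm}
\label{sec:P}

Algorithm P of Liu and Tarjan~\cite{liutarjan} leaves the edges unchanged and updates only a label, or parent, $p(v)$ at each node. It is shown as Algorithm~\ref{algo:P}. A round takes $O(1)$ map-reduce steps, or $O(1)$ steps on a PRAM that resolves concurrent writes by taking the minimum.

\begin{algorithm}[t]
\caption{Algorithm P~\cite{liutarjan}}
\begin{algorithmic}[1]
\STATE {\bf Input:} A graph on the nodes $1,\dots,n$.
\STATE Set $p(v)\leftarrow v$ for all $v$.
\REPEAT
\STATE {\bf Parent-connect:} for every edge $\{v,w\}$, \emph{offer} $p(v)$ to $p(w)$ and $p(w)$ to $p(v)$. Let $q(x)$ be the minimum of $p(x)$ and the offers made to $x$.
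\STATE {\bf Shortcut:} set $p(v)\leftarrow q(q(v))$ for all $v$.
\UNTIL{no label changes}
\end{algorithmic}
\label{algo:P}
\end{algorithm}

Spans obey a doubling inequality here too, but the third claim of Lemma~\ref{lemma:active} has no direct analogue. Consider a root $r$ next to a node $w$. The offer of $r$ to $p(w)$ may lose to a smaller one, while $w$ itself moves to a new parent that is still larger than $r$. This can repeat, so $r$ may stay idle without anything being charged to it. When $r$ finally hooks, its children keep their new parent in use for another round.

We handle this by setting the idle roots aside. We then show that whenever one of them keeps a node in use, either some span grows by a constant factor or some label moves a constant fraction of the way toward a fixed value.

\begin{theorem}[Algorithm P]\label{thm:P}
On every graph with $n$ ordered nodes, algorithm P labels each node with the smallest node of its component within $O(\log^3 n)$ rounds.
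\end{theorem}

The proof is in Appendix~\ref{app:P}.

\section{Conclusions and Future Work}
\label{sec:conclusions}

Alternating large-star and small-star takes $\Theta(\log^2 n/\log\log n)$ rounds in the worst case, so the conjectured logarithmic bound is false. Algorithm P takes $O(\log^3 n)$ rounds.

Three questions remain. Our lower bound chooses the order of the nodes, and we do not know whether the alternating algorithm is logarithmic under a uniformly random order. We have no superlogarithmic lower bound for P. Finally, delay lines rely on the exact way in which small-star passes on an arc, and we have not adapted them to Hash-to-Min or to algorithm A.

\clearpage
\onecolumn
\appendices

\section{Proof of Lemma~\ref{lemma:climb}}
\label{app:climb}

\begin{restated}[Lemma~\ref{lemma:climb}]
Let $n\ge16$. For all $\theta>0$ and $s<T$, we have $\sum_{s\le t<T}N_\theta(t)\le 16\,U_\theta(s)+O(|B_s|\log\log n)$.
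\end{restated}

Fix $\theta$ and $s$, and put $M=|B_s|$. All times $t$ below satisfy $s\le t<T$. Define the \emph{gain} $\gamma_t$, the \emph{drop} $d_t$, and two derived quantities by
\[
\gamma_t(v)=z_{t+1}(v)-z_t(v),\qquad d_t(v)=z_t(v)-z_t(m_t(v)),\qquad e_t(v)=\max(d_t(v),1),\qquad \psi_t(v)=\log e_t(v).
\]
Then $\gamma_t(v)\ge0$ and $0\le\psi_t(v)\le\log\log n$. A node $v$ is \emph{low} at time $t$ if $z_t(v)<\theta$. Since scales never decrease, the gains that nodes of $B_s$ make from time $s$ on, in rounds after which they are still low, add up to at most $U_\theta(s)$.

With each $w\in B_t$ we associate four \emph{companions}, all in $B_t$:
\[
a=m_t(w),\qquad g=m_t(a),\qquad u=\mu_t(w),\qquad h=m_{t+1}(u).
\]

\begin{definition}[Regular nodes]
A node is \emph{quiet} at time $t$ if it is not a root at time $t$, and it is low either at all of the times $t,t+1,t+2$ or at none of them. A node $w\in B_t$ that is low at time $t$ is \emph{regular} if the following hold:
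\begin{enumerate}
\item $w\in B_{t+1}$;
\item under each of the four companion maps, no other node of $B_t$ has the same image as $w$;
\item $w,a,g,u,h$ are quiet at time $t$.
\end{enumerate}
Let $R_t$ be the number of regular nodes, and let $I_t=N_\theta(t)-R_t$.
\end{definition}

\begin{lemma}\label{lemma:irregular}
$\sum_t I_t=O(M)$.
\end{lemma}
\begin{proof}
The first condition fails for $\lambda_t$ nodes. On any subset of $B_t$, applying $m_t$ reduces the size by at most $\lambda_t$. By Lemma~\ref{lemma:active}, applying $\mu_t$ to $B_t$ reduces the size by at most $\lambda_t+\lambda_{t+1}$ and gives a subset of $B_{t+1}$. So the image of each companion map has at least $|B_t|-2\lambda_t-2\lambda_{t+1}$ elements, and the second condition fails for $O(\lambda_t+\lambda_{t+1})$ nodes. Moreover, $\sum_{t\ge s}\lambda_t\le M$.

Among the nodes that satisfy the second condition, the third fails for at most five times the number of nodes of $B_t$ that are not quiet. A node stops being a root at most once, so by Lemma~\ref{lemma:active} the numbers of roots at the times $t$ add up to at most $2M$. A node also stops being low at most once, and this affects two values of $t$.
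\end{proof}

\begin{lemma}[Drops double]\label{lemma:drops}
Let $w$ be regular at time $t$. Then $w,a,g,u,h$ are low at times $t,t+1,t+2$, and
\[
\psi_{t+1}(w)\ge 1+\tfrac12\psi_t(w)+\tfrac12\psi_t(a)-2\Gamma_t(w),
\]
where $\Gamma_t(w)=2\gamma_t(w)+2\gamma_t(a)+\gamma_t(g)+\gamma_{t+1}(g)+\gamma_{t+1}(u)+\gamma_{t+1}(h)$.
\end{lemma}
\begin{proof}
Let $b=m_{t+1}(w)$. We bound the scale of $b$ in terms of the scale of $g$, in two steps.

{\em From $g$ to $u$.} We have $g\in L'_t(w)$, so either $g=u$ or there is an arc $g\to u$ at time $t+1$. In the second case, \eqref{eq:basic} gives $m_{t+2}(g)\le m_{t+1}(u)$. In both cases $\sigma_{t+1}(u)\le\sigma_{t+2}(g)$, so
\begin{equation}\label{eq:gu}
z_{t+1}(u)\le z_{t+2}(g)=z_t(g)+\gamma_t(g)+\gamma_{t+1}(g).
\end{equation}

{\em From $u$ to $b$.} At time $t+1$, the node $w$ has arcs to $u$ and to $b\le u$. Applying \eqref{eq:basic} to both arcs gives $m_{t+2}(h)\le\mu_{t+1}(w)\le m_{t+1}(b)$. Therefore
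\[
\sigma_{t+1}(b)\le u-m_{t+2}(h)=\sigma_{t+1}(u)+\sigma_{t+2}(h)
\le 2^{\gamma_{t+1}(h)}\bigl(\sigma_{t+1}(u)+\sigma_{t+1}(h)\bigr)\le 2^{\gamma_{t+1}(h)}\sigma_{t+2}(u).
\]
Here we used that $h$ is not a root, and then \eqref{eq:double}. As $u$ is not a root either,
\begin{equation}\label{eq:ub}
z_{t+1}(b)\le z_{t+1}(u)+\gamma_{t+1}(u)+\gamma_{t+1}(h).
\end{equation}

By \eqref{eq:double} and \eqref{eq:gu},
\[
z_t(a)\le z_{t+1}(w),\qquad z_t(g)\le z_{t+1}(a),\qquad z_{t+1}(u)\le z_{t+2}(g),\qquad z_{t+1}(h)\le z_{t+2}(u).
\]
Since $w$ is low and all five nodes are quiet, these inequalities show in turn that $a,g,u,h$ are low at all three times.

Next, $z_{t+1}(w)\ge z_t(w)$ and $z_t(w)-z_t(g)=d_t(w)+d_t(a)$. With \eqref{eq:gu} and \eqref{eq:ub}, this gives
\[
d_{t+1}(w)\ge d_t(w)+d_t(a)-\gamma_t(g)-\gamma_{t+1}(g)-\gamma_{t+1}(u)-\gamma_{t+1}(h).
\]
For $v\in\{w,a\}$, neither $v$ nor $m_t(v)$ is a root. By \eqref{eq:double} and the inequality of arithmetic and geometric means, $\gamma_t(v)\ge\log(1+2^{-d_t(v)})\ge 1-d_t(v)/2$. Hence $e_t(v)\le d_t(v)+2\gamma_t(v)$, and so
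\[
d_{t+1}(w)\ge e_t(w)+e_t(a)-\Gamma_t(w).
\]
The function $x\mapsto\log\max(x,1)$ is nondecreasing and $2$-Lipschitz. Thus $\psi_{t+1}(w)\ge\log(e_t(w)+e_t(a))-2\Gamma_t(w)$, and one more use of the inequality of the means proves the lemma.
\end{proof}

We can now finish the proof. Let $\Psi_t$ be the sum of $\psi_t(v)$ over the low nodes of $B_t$. The regular nodes are $R_t$ of these low nodes, and so are their companions $a$. Each of the two sets therefore carries all but at most $I_t\log\log n$ of $\Psi_t$. Regular nodes are also active and low at time $t+1$. Summing Lemma~\ref{lemma:drops} over them gives
\[
\Psi_{t+1}\ge R_t+\Psi_t-I_t\log\log n-2\sum_{w\text{ regular}}\Gamma_t(w).
\]
Every term of $\Gamma_t(w)$ is a gain of a node of $B_s$ that is still low afterwards. The companion maps are injective on regular nodes, and the coefficients in $\Gamma_t$ add up to $8$. Hence $\sum_t\sum_w\Gamma_t(w)\le8\,U_\theta(s)$. Since $0\le\Psi_t\le M\log\log n$, summing over $t$ yields
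\[
\sum_t R_t\le 16\,U_\theta(s)+\Bigl(M+\sum_t I_t\Bigr)\log\log n .
\]
Together with Lemma~\ref{lemma:irregular}, this proves Lemma~\ref{lemma:climb}. \qed

\section{Proof of Theorem~\ref{thm:P}}
\label{app:P}

\begin{restated}[Theorem~\ref{thm:P}]
On every graph with $n$ ordered nodes, algorithm P labels each node with the smallest node of its component within $O(\log^3 n)$ rounds.
\end{restated}

Let the graph be connected, with node set $V=\{1,\dots,n\}$, and put $\ell=1+\lceil\log n\rceil$. The notation of this appendix is independent of Section~\ref{sec:upper}. Let $p_t$ be the labels after $t$ rounds, and let $q_t$ be the result of the following parent-connect step. Thus $p_{t+1}=q_t\circ q_t$ and $p_{t+1}(v)\le q_t(v)\le p_t(v)\le v$.

Let $A_t=p_t(V)$ be the set of labels in use. Only nodes of $A_t$ are offered or receive offers, so
\begin{equation}\label{eq:A}
q_t(V)\subseteq A_t,\qquad A_{t+1}\subseteq q_t(A_t)\subseteq A_t,\qquad q_t(v)=p_t(v)\ \text{ for } v\notin A_t .
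\end{equation}
Let $y_t(w)$ be the smallest label of a neighbor of $w$ at time $t$. It never increases with $t$, and
\begin{equation}\label{eq:offer}
q_t(p_t(w))\le y_t(w).
\end{equation}
Define the span by $\sigma_t(v)=v-q_t(v)$. It never decreases, and $\sigma_{t+1}(v)\ge v-q_t(q_t(v))$.

A node $r$ is a \emph{root} at time $t$ if $p_t(r)=r$. We write $S_t(r)=\{v:p_t(v)=r\}$.

\begin{definition}[Dormant roots]
A root $r$ is dormant at time $t$ if (a) $S_t(r)\cap A_t=\{r\}$, and (b) every node $w\notin S_t(r)$ adjacent to $S_t(r)$ has $y_t(w)<r$.
\end{definition}

\begin{lemma}\label{lemma:dormant}
Let $r$ be dormant at time $t$. Then $q_t(x)\ne r$ for every $x\in A_t\setminus\{r\}$. If $q_t(r)<r$, then $r\notin A_{t+1}$. Otherwise $S_{t+1}(r)=S_t(r)$, and $r$ is dormant at time $t+1$.
\end{lemma}
\begin{proof}
Suppose that $q_t(x)=r$ for some $x\in A_t\setminus\{r\}$. By (a) we have $p_t(x)\ne r$, so $r$ was offered to $x$. Hence $x=p_t(w)$ for some $w\notin S_t(r)$ adjacent to $S_t(r)$. But then $q_t(x)<r$ by (b) and \eqref{eq:offer}, a contradiction.

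It follows from \eqref{eq:A} that $p_{t+1}(v)=r$ holds exactly when $q_t(v)=r$ and $q_t(r)=r$. If $q_t(r)<r$, no node satisfies this. If $q_t(r)=r$, the nodes that do are those of $S_t(r)$. Conditions (a) and (b) then persist, because $A_t$ shrinks and labels decrease.
\end{proof}

Let $E_t$ be $A_t$ without the dormant roots. By Lemma~\ref{lemma:dormant}, $E_{t+1}\subseteq E_t$. If $E_t$ is empty, then node $1$ is dormant. By (b), the set $S_t(1)$ then has no outside neighbor, so all labels equal $1$. It therefore suffices to prove that, for every $s$,
\begin{equation}\label{eq:goal}
|E_{s+J}|\le|E_s|/2,\qquad\text{where } J=128\,\ell^2 .
\end{equation}

Fix $s$, and put $M=|E_s|$ and $F=A_s\setminus E_s$. For $t\ge s$ define
\[
B_t=A_t\cap E_s,\qquad X_t=\{q_t(r): r\in F\cap A_t,\ q_t(r)<r\},\qquad \nu_t=|\{v\in B_t:q_t(v)<v\}| .
\]
By Lemma~\ref{lemma:dormant}, the nodes of $A_t\setminus B_t=F\cap A_t$ are dormant roots. By the same lemma and \eqref{eq:A},
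\begin{equation}\label{eq:B}
q_t(B_t)\subseteq B_t,\qquad X_t\subseteq B_t,\qquad B_{t+1}\subseteq q_t(B_t)\cup X_t .
\end{equation}
So $X_t$ contains every node of $B_t$ that stays in use only because a root of $F$ hooks to it.

\begin{lemma}\label{lemma:rescue}
$\sum_{t\ge s}|X_t|\le 9M\ell$.
\end{lemma}
\begin{proof}
The times $s$ and $s+1$ contribute at most $2M$. Let $t\ge s+2$ and $c\in X_t$, say $c=q_t(r)<r$ with $r\in F\cap A_t$. By Lemma~\ref{lemma:dormant}, $r$ has been dormant, with the same set $S=S_s(r)$, at all times from $s$ to $t$. The offer $c$ equals $p_t(w)$ for some $w\notin S$ adjacent to $S$. Put $y=y_s(w)$, which is less than $r$ by (b). Since $r$ did not hook earlier, $p_j(w)>r>y$ for $s\le j<t$.

We first observe that, for any $j\ge s$,
\begin{equation}\label{eq:dodge}
p_{j+1}(w)>y\quad\Longrightarrow\quad w\in B_j .
\end{equation}
Indeed, a node $w\notin B_j$ is either outside $A_j$ or a root, and in both cases $p_{j+1}(w)\le q_j(p_j(w))\le y$ by \eqref{eq:offer}. Taking $j=s$ shows that $w\in E_s$.

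Let $\delta_j=p_j(w)-y$. This sequence depends only on $w$, it never increases, and $\delta_{t-1}>0$. There are two cases.

{\em Case 1: $\delta_t\le\frac34\delta_{t-1}$.} Charge $c$ to $w$. At time $t$, the node $w$ is charged only by $p_t(w)$. In total it is charged at most $1+\log_{4/3}n\le3\ell$ times.

{\em Case 2: $\delta_t>\frac34\delta_{t-1}$.} Then $\delta_t>0$, so $w\in B_{t-1}$ by \eqref{eq:dodge}, and $c'=q_{t-1}(w)$ lies in $B_{t-1}$. We have $c=q_{t-1}(c')\le c'\le p_{t-1}(w)$. With \eqref{eq:offer}, this gives
\[
\sigma_{t-1}(c')\le\delta_{t-1}-\delta_t<\delta_t/3,\qquad \sigma_t(c)\ge c-y=\delta_t .
\]
Say that $v$ \emph{jumps} at time $t$ if $\sigma_t(v)>0$ and $\sigma_t(v)\ge\frac32\sigma_{t-1}(v)$. If $\sigma_{t-1}(c)\le\frac23\delta_t$, then $c$ jumps. Otherwise
\[
\sigma_t(c')\ge c'-q_{t-1}(c)\ge\sigma_{t-1}(c)>\tfrac23\delta_t>2\sigma_{t-1}(c'),
\]
and $c'$ jumps. Charge $c$ to that jump. A jump of $v$ at time $t$ can be charged only by $v$ and by $q_{t-1}(v)$, and each node of $E_s$ jumps at most $1+\log_{3/2}n\le2\ell$ times.

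The total is at most $2M+3M\ell+4M\ell\le9M\ell$.
\end{proof}

The next lemma is the counting argument of Liu and Tarjan~\cite{liutarjan}, with the sets $X_t$ as an extra term.

\begin{lemma}\label{lemma:moving}
$\sum_{t\ge s}\nu_t\le 11M\ell^2$.
\end{lemma}
\begin{proof}
Call $v\in B_t$ \emph{moving} if $q_t(v)<v$. Link each moving node of $q_t(B_t)$ to one of its preimages in $B_t$, which is also moving. This partitions the moving nodes into paths $v_1,\dots,v_k$ with $v_{i+1}=q_t(v_i)$ and $v_1\notin q_t(B_t)$. By \eqref{eq:B}, there are at most $|B_t|-|B_{t+1}|+|X_t|$ paths.

For $i<k$ we have $\sigma_{t+1}(v_i)\ge\sigma_t(v_i)+\sigma_t(v_{i+1})\ge2\sqrt{\sigma_t(v_i)\sigma_t(v_{i+1})}$. Therefore
\[
\sum_{i=1}^{k}\log\frac{\sigma_{t+1}(v_i)}{\sigma_t(v_i)}\ \ge\ k-1+\frac12\log\frac{\sigma_t(v_k)}{\sigma_t(v_1)}\ \ge\ k-\ell .
\]
Sum over all paths and all $t\ge s$. The left sides add up to at most $M\log n$, since spans never decrease. By Lemma~\ref{lemma:rescue}, the total number of paths is at most $M+9M\ell$. Hence $\sum_t\nu_t\le M\ell+\ell(M+9M\ell)\le11M\ell^2$.
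\end{proof}

\begin{lemma}\label{lemma:roots}
For every $t\ge s$, we have $|E_t|\le4\nu_t+\nu_{t+1}+|X_t|$.
\end{lemma}
\begin{proof}
Note that $E_t\subseteq B_t$, so at most $\nu_t$ nodes of $E_t$ are moving. Every other $r\in E_t$ has $q_t(r)=r$, and is a root that is not dormant.

If (a) fails, then $r=p_t(v)$ for some $v\in A_t\setminus\{r\}$. This $v$ is not a root, so it is a moving node of $B_t$. That accounts for at most $\nu_t$ roots.

Now suppose that (a) holds and (b) fails. Then some $w\notin S_t(r)$ adjacent to $S_t(r)$ has $y_t(w)=r$. Let $x=p_t(w)$. We have $x>r$, because $q_t(r)=r$, and $q_t(x)\le r$ by \eqref{eq:offer}. One of the following cases applies.
\begin{itemize}
\item $w\in B_t$. Then $w$ is moving: either it is not a root, or $w=x$ and $q_t(w)\le r<w$. Since $r=y_t(w)$, this accounts for at most $\nu_t$ roots.
\item $q_t(x)=r$. Then $x$ is a moving node of $B_t$, or $x\in F$ and $r\in X_t$. This accounts for at most $\nu_t+|X_t|$ roots.
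\item $w\notin B_t$ and $q_t(x)<r$. Then $w$ is outside $A_t$ or is a root, so $p_{t+1}(w)\le q_t(x)<r$. By (a), all nodes of $S_t(r)$ still have label $r$ at time $t+1$, so $r$ is offered $p_{t+1}(w)$ in the next round. Hence $r$ is a moving node of $B_{t+1}$, and this accounts for at most $\nu_{t+1}$ roots. \qedhere
\end{itemize}
\end{proof}

Since $|E_t|$ never increases, the last three lemmas give
\[
J\,|E_{s+J}|\le\sum_{t=s}^{s+J-1}|E_t|\le55M\ell^2+9M\ell\le64M\ell^2 .
\]
This is \eqref{eq:goal}. After $\ell$ halvings the set $E_t$ is empty, so all labels are correct after at most $128\,\ell^3$ rounds. \qed

\end{document}
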